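\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}{{\sf cl}}
\newcommand{\gr}{{\sf gr}}
\newcommand{\spn}{{\sf sp}}
\newcommand{\out}{{\sf out}}

\title{Weakly Stable Matchings under Matroid Constraints\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study markets of doctors and hospitals in which preferences have ties
and the feasible sets of each hospital form a matroid.
Finding a largest weakly stable matching in such a market is NP-hard.
We give a deterministic algorithm that solves this problem in
$O^*(18.21^n)$ time, where $n$ is the number of doctors.
Within the same bound, it counts the weakly stable matchings of every size.
A single-exponential algorithm was previously known for the optimization
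problem in one-to-one markets, and we lower its running time from
$O^*(22.74^n)$ to $O^*(9.11^n)$.
We also obtain a single-exponential algorithm for student-project
allocation with ties.
\end{abstract}

\section{Introduction}

In the stable matching model of Gale and Shapley~\cite{GS62},
doctors are assigned to hospitals, and each side ranks the other.
When rankings have ties, a matching is called weakly stable if
no doctor and hospital would both strictly gain by being assigned
to each other.
Such a matching can be found by breaking the ties arbitrarily~\cite{I94}.
However, its size depends on how the ties are broken, and maximizing
the size is NP-hard even when every hospital has one position~\cite{MIIMM02}.
Exhaustive search takes $2^{\Theta(n \log n)}$ time with $n$ agents on each side.
Miyazaki and Tamaki~\cite{MT26} recently gave the first single-exponential
algorithm for this one-to-one problem. It runs in $O^*(22.74^n)$ time,
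where $O^*$ hides factors polynomial in the input size.

A hospital often has requirements that a single quota cannot describe.
For example, it may have nested quotas for classes of doctors~\cite{H10},
or its doctors may have to fill distinct posts for which they are qualified.
Both requirements define matroids, and stable matchings continue to exist
under matroid constraints~\cite{F03}.
A quota can be removed by cloning the hospital, but we know of
no such reduction for a matroid.
It is therefore natural to ask whether a largest weakly stable matching
can still be found in single-exponential time.
To our knowledge, this question has been open, even for the
student-project allocation problem.

{\bf Our contribution.}
We answer the question affirmatively.
Let $n$ be the number of doctors. The number of hospitals is unrestricted,
and the matroids are given by independence oracles.
We prove the following.
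\begin{itemize}
\item
A largest weakly stable matching can be found in $O^*(18.21^n)$ time.
Within this bound, we can also count the weakly stable matchings of each
size and sample one uniformly.
This remains true under arbitrary side conditions at each hospital,
such as lower quotas and forced or forbidden pairs (Theorem~\ref{theorem:main}).
We know of no earlier single-exponential counting algorithm,
even for one-to-one markets with ties.
\item
A weakly stable matching of minimum cost can be found in $O^*(27.32^n)$ time.
If the hospitals have ordinary quotas, then $O^*(9.11^n)$ time suffices
(Theorem~\ref{theorem:cost}). This improves the bound of \cite{MT26}.
\item
For the student-project allocation problem with ties, maximization and
counting take $2^{O(n)}$ time, up to a polynomial factor, where $n$ is the
number of students (Theorem~\ref{theorem:spa}).
\end{itemize}
The exponent cannot be made $o(n)$ under the exponential time
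hypothesis~\cite{IPZ01}, since the reduction from vertex cover in
\cite{HIMY07} uses a constant number of agents per vertex.
Our results do not cover an arbitrary matroid that contains many options of
the same doctor. Section~\ref{appendix:lower} shows that this case
admits no such algorithm.

Miyazaki and Tamaki~\cite{MT26} record, for each hospital, the best doctor
who would like to move there. They observe that the rank vectors with a given
record form a product set. We use this idea, with the best doctor replaced by
a greedy base, which we call a signature.
They bound the number of records through the number of stable matchings in
auxiliary markets. Our main step is instead a direct proof that there are at most
$(4e^{\pi^2/12})^n$ signatures for arbitrary matroids.
It combines two standard tools: backwards analysis~\cite{S93}, as in
Karger's sampling theorem for matroids~\cite{K98}, and counting
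by revealing information in random order~\cite{R97,PP21}.

{\bf Related work.}
The largest weakly stable matching can be approximated within a factor of
$3/2$ in polynomial time~\cite{McD09,Kir13}.
Cooper and Manlove~\cite{CM18} obtained this ratio for student-project
allocation, and Cs\'aji, Kir\'aly, and Yokoi~\cite{CKY23} obtained it under
matroid constraints.
Parameterized algorithms for the one-to-one case appear in \cite{MS10,AGRSZ18}.

With strict preferences, counting stable matchings is already
\#P-complete~\cite{IL86}.
Karlin, Oveis Gharan, and Weber~\cite{KOW18} proved that their number is
single-exponential in one-to-one markets, and the base was lowered in
\cite{PP21,KWY26}.
With ties, there can be $n!$ weakly stable matchings, so a
single-exponential algorithm cannot list them.

\section{Preliminaries}

For a positive integer $z$, we write $[z]$ for $\{1,\dots,z\}$.
We abbreviate $X \cup \{u\}$ to $X + u$, and $X \setminus \{u\}$ to $X - u$.
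Put
\begin{equation*}
\beta := 4e^{\pi^2/12} = 9.104\ldots.
\end{equation*}

Let $D$ be a set of size $n$.
The \emph{subset convolution} of $f,g \colon 2^D \to \mathbb{Z}$ is the function
$f * g$ given by $(f*g)(S) := \sum_{T \subseteq S} f(T)g(S \setminus T)$.
All its values can be computed with $O(n^2 2^n)$ arithmetic operations
on integers whose length is polynomial in $n$ and in the length of the values of
$f$ and $g$~\cite{BHKK07}.

\subsection{Problem formulation}

An instance has a simple bipartite graph with a set $D$ of $n$ \emph{doctors},
a non-empty set $H$ of \emph{hospitals}, and an edge set $E$.
For $F \subseteq E$ and a vertex $v$, the set of edges of $F$ incident to $v$
is $F(v)$.

Each doctor $d$ has a weak order (a complete and transitive relation)
$\succsim_d$ on $E(d) \cup \{\emptyset\}$, in which $\emptyset$ is strictly last.
The elements of $E(d) \cup \{\emptyset\}$ are the \emph{outcomes} of $d$.
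Each hospital $h$ has a weak order $\succsim_h$ on $E(h)$ and a matroid
${\bf M}_h$ on $E(h)$.
The strict parts of the orders are $\succ_d$ and $\succ_h$.
Let ${\bf M}$ be the direct sum of the matroids ${\bf M}_h$.
We assume that independence can be tested in polynomial time.

A \emph{matching} is an independent set $\mu$ of ${\bf M}$ with at most one
edge at each doctor. We regard $\mu(d)$ as an outcome of $d$.
For an outcome $o$ of $d$ and a matching $\mu$, put
\begin{equation*}
W_d(o) := \{e \in E(d) \mid e \succ_d o\}, \qquad
W(\mu) := \bigcup_{d \in D} W_d(\mu(d)).
\end{equation*}
Thus, $W(\mu)$ consists of the edges to which doctors would like to move,
and it is disjoint from $\mu$.
An edge $e$ at a hospital $h$ \emph{blocks} $\mu$ if $e \in W(\mu)$ and
one of the following holds.
\begin{itemize}
\item[\bf (H1)]
$\mu(h) + e$ is independent.
\item[\bf (H2)]
$\mu(h) + e - f$ is independent for some $f \in \mu(h)$ with $e \succ_h f$.
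\end{itemize}
A matching is \emph{weakly stable} if no edge blocks it.

We allow side conditions in the following form.
Each hospital $h$ has a family $\mathcal{A}_h$ of subsets of $E(h)$, in which
membership can be tested in polynomial time.
A matching $\mu$ is \emph{admissible} if $\mu(h) \in \mathcal{A}_h$ for every $h$.
These families play no part in the definition of blocking.
The problem without side conditions is the case where each $\mathcal{A}_h$
contains all subsets.

\subsection{Basics of matroids}

We refer to \cite{O11} for the facts in this paragraph.
Let ${\sf r}$ and $\cl$ be the rank function and the closure operator of ${\bf M}$.
If $X \subseteq \cl(Y)$, then $\cl(X) \subseteq \cl(Y)$ and
${\sf r}(X) \le {\sf r}(Y)$.
Since ${\bf M}$ is a direct sum, an edge $e \in E(h)$ lies in $\cl(X)$ exactly
when it lies in $\cl(X(h))$.
If $I$ is independent and $I + e$ is not, then $I + e$ contains a unique circuit $C$.
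In this case, for $f \in I$, the set $I + e - f$ is independent exactly when $f \in C$.
Also, for $X \subseteq I$, we have $e \in \cl(X)$ exactly when $C - e \subseteq X$.

We say that a set $I \subseteq E$ \emph{covers} an edge $e \in E(h)$ if
\begin{equation*}
e \in \cl\big(\{f \in I(h) \mid f \succsim_h e\}\big).
\end{equation*}

\begin{lemma} \label{lemma:cover}
A matching $\mu$ is weakly stable if and only if it covers every edge of $W(\mu)$.
\end{lemma}
\begin{proof}
Take $e \in W(\mu)$, and let $h$ be its hospital.
If $\mu(h) + e$ is independent, then $e$ blocks $\mu$ and is not covered.
Otherwise, let $C$ be the circuit in $\mu(h) + e$.
Then (H2) fails exactly when $f \succsim_h e$ for all $f \in C - e$.
This is also the condition for $\mu$ to cover $e$.
\end{proof}

Fix a linear order $\lhd$ on $E$ such that $e \succ_h f$ implies $e \lhd f$
for all $h \in H$ and $e,f \in E(h)$.
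For $X \subseteq E$ and $e \in E$, put
\begin{equation*}
\begin{split}
X_{\lhd e} &:= \{f \in X \mid f \lhd e\},\\
\spn(X) &:= \{e \in E \mid e \in \cl(X_{\lhd e})\},\\
\gr(X) &:= X \setminus \spn(X).
\end{split}
\end{equation*}
The set $\gr(X)$ is the base of $X$ chosen by the greedy algorithm.
The next lemma is standard, and we include its short proof.

\begin{lemma} \label{lemma:greedy}
The following hold for all $B,X,Y \subseteq E$.
\begin{enumerate}
\item[(1)]
$B = \gr(X)$ if and only if $B$ is independent and
$B \subseteq X \subseteq B \cup \spn(B)$.
In particular, $|\gr(X)| = {\sf r}(X)$.
\item[(2)]
If $\gr(X) \subseteq Y \subseteq X$, then $\gr(Y) = \gr(X)$.
\item[(3)]
$\gr(X \cup Y) = \gr(\gr(X) \cup Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
Suppose that $B = \gr(X)$.
No edge of $B$ lies in the closure of the earlier edges of $B$,
so $B$ is independent.
We show $X \subseteq B \cup \spn(B)$ by induction along $\lhd$.
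For $e \in X \setminus B$, the induction hypothesis gives
$X_{\lhd e} \subseteq \cl(B_{\lhd e})$.
Hence $e \in \cl(X_{\lhd e}) \subseteq \cl(B_{\lhd e})$.

Conversely, suppose that $B$ is independent and
$B \subseteq X \subseteq B \cup \spn(B)$.
Then $\cl(X_{\lhd e}) = \cl(B_{\lhd e})$ for every $e$, so $\spn(X) = \spn(B)$.
This set contains $X \setminus B$, and it is disjoint from $B$ because $B$ is
independent. Hence $\gr(X) = B$.

(2)
The set $B = \gr(X)$ satisfies the condition of (1) for $Y$.

(3)
Since $\spn(X) \subseteq \spn(X \cup Y)$, we have
$\gr(X \cup Y) \subseteq \gr(X) \cup Y \subseteq X \cup Y$. Now apply (2).
\end{proof}

\section{Algorithm}

For each doctor $d$, arrange $E(d)$ in a \emph{list} from best to worst,
breaking ties in a fixed way.
A \emph{prefix} of $d$ is the set of edges in an initial segment of this list.
It may be empty or all of $E(d)$.
Every set $W_d(o)$ is a prefix.

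Lemmas~\ref{lemma:number}, \ref{lemma:list}, \ref{lemma:product}, and
\ref{lemma:signature} below remain true when the graph has parallel edges,
provided that the following condition holds.
\begin{itemize}
\item[\bf (C)]
If two edges $e,f$ join the same doctor $d$ and the same hospital, then
$e$ comes before $f$ in the list of $d$ if and only if $e \lhd f$.
\end{itemize}
A simple graph satisfies (C) vacuously.
We prove these four lemmas under (C), since
Section~\ref{appendix:spa} needs that generality.

\subsection{Subroutine}

A \emph{signature} is a set of at most $n$ edges of the form
$\gr(\bigcup_{d \in D} P_d)$, where $P_d$ is a prefix of $d$ for each $d$.
Let $\mathcal{S}$ be the family of signatures.
The running time of our algorithm rests on the following bound, which depends on
neither the matroids nor the number of hospitals.

\begin{lemma} \label{lemma:number}
$|\mathcal{S}| \le \beta^n$.
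\end{lemma}

The proof of Lemma~\ref{lemma:number} is given in Section~\ref{section:number}.
Algorithm~\ref{alg:signatures} lists the signatures. In it, $d_1,\dots,d_n$ is
an arbitrary ordering of the doctors.

\begin{algorithm}[h]
$\mathcal{S}_0 := \{\emptyset\}$.\\
\For{$i = 1,\dots,n$}
{
  Let $\mathcal{S}_i$ consist of the distinct sets $\gr(B \cup P)$ of size at most $n$,
  where $B \in \mathcal{S}_{i-1}$ and $P$ is a prefix of $d_i$.
}
Return $\mathcal{S}_n$.
\caption{Listing the signatures}
\label{alg:signatures}
\end{algorithm}

\begin{lemma} \label{lemma:list}
Algorithm~\ref{alg:signatures} returns $\mathcal{S}$ in $O^*(\beta^n)$ time.
\end{lemma}
\begin{proof}
We claim that $\mathcal{S}_i$ is the family of all sets
$\gr(P_1 \cup \dots \cup P_i)$ of size at most $n$, where $P_j$ is a prefix of $d_j$.
This follows by induction from two facts.
By Lemma~\ref{lemma:greedy}(3),
\begin{equation*}
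\gr(P_1 \cup \dots \cup P_i) = \gr\big(\gr(P_1 \cup \dots \cup P_{i-1}) \cup P_i\big).
\end{equation*}
By Lemma~\ref{lemma:greedy}(1) and the monotonicity of rank,
$|\gr(P_1 \cup \dots \cup P_{i-1})| \le |\gr(P_1 \cup \dots \cup P_i)|$.

The claim gives $\mathcal{S}_n = \mathcal{S}$.
Since prefixes may be empty, it also gives $\mathcal{S}_i \subseteq \mathcal{S}$
for every $i$.
By Lemma~\ref{lemma:number}, each iteration therefore forms at most
$(|E|+1)\beta^n$ sets. Duplicates can be removed by sorting.
\end{proof}

\subsection{Description of the algorithm}

Let $B$ be a signature. For each doctor $d$, put
\begin{equation*}
\out_B(d) := \{o \in E(d) \cup \{\emptyset\} \mid
B(d) \subseteq W_d(o) \subseteq B \cup \spn(B)\}.
\end{equation*}
A matching $\mu$ \emph{fits} $B$ if it has the following two properties.
\begin{itemize}
\item[\bf (F1)]
$\mu(d) \in \out_B(d)$ for every doctor $d$.
\item[\bf (F2)]
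$\mu(h)$ covers every edge of $B(h)$ for every hospital $h$.
\end{itemize}
Each of these conditions concerns a single agent, so the matchings that fit $B$
can be counted by convolution.
For a hospital $h$ and a set $S \subseteq D$, put $\varphi_{B,h}(S) := 1$ if
the following hold, and $\varphi_{B,h}(S) := 0$ otherwise.
\begin{itemize}
\item
For every $d \in S$, the edge $(d,h)$ exists and lies in $\out_B(d)$.
\item
The set $\{(d,h) \mid d \in S\}$ is independent, lies in $\mathcal{A}_h$,
and covers every edge of $B(h)$.
\end{itemize}
The whole procedure is Algorithm~\ref{alg:main}.
Section~\ref{section:example} works through a small instance.

\begin{algorithm}[h]
$N_k := 0$ for $k = 0,1,\dots,n$.\\
Compute $\mathcal{S}$ by Algorithm~\ref{alg:signatures}.\\
\For{each $B \in \mathcal{S}$}
{
  Compute $\out_B(d)$ for all $d \in D$, and the table of $\varphi_{B,h}$ for all $h \in H$.\\
  Compute the subset convolution $\Phi_B$ of the functions $\varphi_{B,h}$ $(h \in H)$.\\
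  \For{each $S \subseteq D$ with $\emptyset \in \out_B(d)$ for all $d \in D \setminus S$}
  {
    Add $\Phi_B(S)$ to $N_{|S|}$.
  }
}
Return $N_0,N_1,\dots,N_n$.
\caption{Counting weakly stable matchings}
\label{alg:main}
\end{algorithm}

\begin{lemma} \label{lemma:time}
Algorithm~\ref{alg:main} runs in $O^*((2\beta)^n)$ time.
\end{lemma}
\begin{proof}
For each signature, we fill $|H|$ tables of size $2^n$, and each entry takes
polynomial time.
We then perform $|H|-1$ convolutions, whose values are at most $|H|^n$.
This takes $O^*(2^n)$ time per signature.
Lemmas~\ref{lemma:number} and \ref{lemma:list} give the bound.
\end{proof}

\section{Correctness}

Our main results are the following two theorems.
Note that $2\beta < 18.21$ and $3\beta < 27.32$.

\begin{theorem} \label{theorem:main}
For every $k$, the number $N_k$ returned by Algorithm~\ref{alg:main} is the
number of admissible weakly stable matchings with $k$ edges.
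If an admissible weakly stable matching exists, then a largest one can be found in
$O^*((2\beta)^n)$ time, and a uniformly random one can be drawn in expected
$O^*((2\beta)^n)$ time.
\end{theorem}

\begin{theorem} \label{theorem:cost}
Given rational costs on the edges, we can find an admissible weakly stable matching of
minimum total cost, or decide that none exists, in $O^*((3\beta)^n)$ time.
If every ${\bf M}_h$ is a uniform matroid and there are no side conditions, then
$O^*(\beta^n)$ time suffices.
\end{theorem}

With all costs equal to $-1$, the second part of Theorem~\ref{theorem:cost}
finds a largest weakly stable matching for hospitals with quotas.
Both theorems come from a partition of the weakly stable matchings according to
their signatures, which we establish next.

\begin{lemma} \label{lemma:product}
Let $\mu$ be a matching and $B$ a signature.
Then {\rm (F1)} holds if and only if $B = \gr(W(\mu))$.
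\end{lemma}
\begin{proof}
The set $W(\mu)$ is the disjoint union of the sets $W_d(\mu(d))$.
Hence (F1) says that $B \subseteq W(\mu) \subseteq B \cup \spn(B)$.
Since $B$ is independent, Lemma~\ref{lemma:greedy}(1) applies.
\end{proof}

\begin{lemma} \label{lemma:signature}
If a matching $\mu$ covers every edge of $W(\mu)$, then it fits exactly one signature.
Otherwise, it fits no signature.
\end{lemma}
\begin{proof}
Put $B := \gr(W(\mu))$.
By Lemma~\ref{lemma:product}, $\mu$ can fit no signature other than $B$.

Suppose that $\mu$ covers every edge of $W(\mu)$.
Then $B \subseteq W(\mu) \subseteq \cl(\mu)$, and so
$|B| = {\sf r}(B) \le |\mu| \le n$.
As $W(\mu)$ is a union of prefixes, $B$ is a signature.
Condition (F1) holds by Lemma~\ref{lemma:product}, and (F2) holds because
$B \subseteq W(\mu)$.

Conversely, suppose that $\mu$ fits $B$.
The edges of $B$ are covered by (F2).
Take $e \in W(\mu) \setminus B$, let $h$ be its hospital, and put
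$X := \{f \in \mu(h) \mid f \succsim_h e\}$.
Lemma~\ref{lemma:greedy}(1) gives $e \in \cl(B(h)_{\lhd e})$.
Every $b \in B(h)_{\lhd e}$ satisfies $b \succsim_h e$ by the choice of $\lhd$.
Since $\mu$ covers $b$, we obtain
\begin{equation*}
b \in \cl\big(\{f \in \mu(h) \mid f \succsim_h b\}\big) \subseteq \cl(X).
\end{equation*}
Therefore $e \in \cl(X)$, that is, $\mu$ covers $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
The value $\Phi_B(S)$ is the number of ways to split $S$ into disjoint, possibly
empty, sets $S_h$ $(h \in H)$ with $\varphi_{B,h}(S_h) = 1$ for all $h$.
Since the graph is simple, a matching is determined by the sets of doctors
assigned to the hospitals.
Hence the iteration for $B$ adds to $N_k$ the number of admissible matchings
with $k$ edges that fit $B$.
By Lemmas~\ref{lemma:cover} and \ref{lemma:signature}, each admissible weakly
stable matching is counted once, and no other matching is counted.

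The outcome of a doctor $d$ can be prescribed through the side conditions.
To prescribe an edge $(d,h)$, keep only the members of $\mathcal{A}_h$ that contain it.
To prescribe $\emptyset$, discard from every family the members that meet $E(d)$.
We can thus fix the outcomes one doctor at a time, with at most $|E| + n$
further runs of Algorithm~\ref{alg:main}.
To find a largest matching, take the largest $k$ with $N_k > 0$, and always choose an
outcome that keeps $N_k$ positive.
To sample, choose each outcome with probability proportional to the resulting value of
$\sum_k N_k$.
The time bounds follow from Lemma~\ref{lemma:time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cost}]
By Lemmas~\ref{lemma:cover} and \ref{lemma:signature}, it suffices to find a
cheapest admissible matching that fits $B$ for each signature $B$.
Replace the value $\varphi_{B,h}(S) = 1$ by the total cost of the edges from
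$S$ to $h$, and the value $0$ by $+\infty$.
Then take the convolutions with $(\min,+)$ in place of $(+,\times)$.
Done directly, this takes $O^*(3^n)$ time, and an optimal matching is recovered by
tracing back.

Now suppose that each ${\bf M}_h$ is uniform, with quota $q_h$, and that there are
no side conditions.
Under (F1), no edge of $B$ lies in $\mu$.
If $B(h)$ is empty, then (F2) requires nothing of $h$.
Otherwise, let $b$ be the first edge of $B(h)$ in the order $\lhd$.
Then (F2) holds at $h$ exactly when $|\mu(h)| = q_h$ and
$f \succsim_h b$ for all $f \in \mu(h)$.
Thus, (F1) and (F2) only forbid some edges and require some vertices to be full.
A cheapest matching of this kind is found in polynomial time by a minimum-cost
flow computation with lower bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:number}}
\label{section:number}

We may assume that $n \ge 1$.
For each signature $B$, fix prefixes $P^B_d$ $(d \in D)$ with
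$B = \gr(\bigcup_{d \in D} P^B_d)$.
For $J \subseteq D$, put
\begin{equation*}
B[J] := \gr\Big(\bigcup_{d \in J} P^B_d\Big).
\end{equation*}
Then $B[\emptyset] = \emptyset$ and $B[D] = B$.
By Lemma~\ref{lemma:greedy}(1) and the monotonicity of rank,
\begin{equation} \label{eq:rank}
|B[J]| \le |B| \le n \qquad \mbox{for all $J \subseteq D$}.
\end{equation}

Let $\sigma = (\sigma_1,\dots,\sigma_n)$ be an ordering of $D$.
Put $J_0 := \emptyset$ and $J_j := \{\sigma_1,\dots,\sigma_j\}$.
We encode $B$ by the integers
\begin{equation*}
k_j(B,\sigma) := |B[J_j] \cap E(\sigma_j)| \qquad (j \in [n]).
\end{equation*}
That is, $k_j(B,\sigma)$ is the number of edges that the $j$th doctor contributes to
the greedy base at the moment of its arrival.
We show that this code determines $B$, and that its entries are small on average.

\begin{lemma} \label{lemma:decode}
For each fixed $\sigma$, the map
$B \mapsto (k_1(B,\sigma),\dots,k_n(B,\sigma))$ is injective on $\mathcal{S}$.
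\end{lemma}
\begin{proof}
It suffices to show that $B[J_j]$ can be recovered from
$A := B[J_{j-1}]$, the doctor $d := \sigma_j$, and $k := k_j(B,\sigma)$.
Write $P := P^B_d$.
The set $A$ is disjoint from $E(d)$, and
$B[J_j] = \gr(A \cup P)$ by Lemma~\ref{lemma:greedy}(3).
Put
\begin{equation*}
Q := \gr(A \cup E(d)) \cap E(d).
\end{equation*}
This set depends only on $A$ and $d$.

Take $e \in P$, and let $h$ be its hospital.
By (C), every edge $f \in E(d) \cap E(h)$ with $f \lhd e$ comes before $e$ in
the list of $d$, and hence lies in $P$.
So $(A \cup P)_{\lhd e}$ and $(A \cup E(d))_{\lhd e}$ have the same edges at $h$.
It follows that $e \in \gr(A \cup P)$ if and only if $e \in Q$.
In other words,
\begin{equation*}
\gr(A \cup P) \cap E(d) = Q \cap P.
\end{equation*}
In particular, $|Q \cap P| = k$.
Since $P$ is a prefix, $Q \cap P$ consists of the first $k$ edges of $Q$ in the
list of $d$. Thus, it is determined by $A$, $d$, and $k$.
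Finally,
$\gr(A \cup P) \subseteq A \cup (Q \cap P) \subseteq A \cup P$, and
Lemma~\ref{lemma:greedy}(2) gives $B[J_j] = \gr(A \cup (Q \cap P))$.
\end{proof}

From now on, $\sigma$ is a uniformly random ordering of $D$.

\begin{lemma} \label{lemma:mean}
$\mathbb{E}[k_j(B,\sigma)] \le n/j$ for all $B \in \mathcal{S}$ and $j \in [n]$.
\end{lemma}
\begin{proof}
Condition on $J_j = J$.
This fixes $B[J]$, and $\sigma_j$ is uniformly distributed on $J$.
The conditional expectation is therefore
\begin{equation*}
\frac{1}{j}\sum_{d \in J} |B[J] \cap E(d)| = \frac{|B[J]|}{j},
\end{equation*}
which is at most $n/j$ by \eqref{eq:rank}.
\end{proof}

For $j \in [n]$, let $p_j$ be the geometric distribution on the non-negative
integers with mean $a_j := n/j$. That is,
\begin{equation*}
p_j(k) := \frac{a_j^k}{(1+a_j)^{k+1}}.
\end{equation*}
Put $w(B,\sigma) := \prod_{j=1}^n p_j(k_j(B,\sigma))$.
The product of the $p_j$ is a probability distribution on codes.
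Hence Lemma~\ref{lemma:decode} yields
\begin{equation} \label{eq:kraft}
\sum_{B \in \mathcal{S}} w(B,\sigma) \le 1 \qquad \mbox{for every $\sigma$}.
\end{equation}

We have $-\ln p_j(k) = \ln(1+a_j) + k\ln(1+1/a_j)$.
By Lemma~\ref{lemma:mean}, every signature $B$ satisfies
\begin{equation*}
\mathbb{E}[-\ln w(B,\sigma)] \le \sum_{j=1}^n \psi(j/n),
\qquad \mbox{where } \
\psi(x) := \ln\Big(1+\frac{1}{x}\Big) + \frac{\ln(1+x)}{x}.
\end{equation*}
Both terms of $\psi$ decrease on $(0,1]$, and their integrals over this interval are
$2\ln 2$ and $\pi^2/12$, respectively. Consequently,
\begin{equation*}
\sum_{j=1}^n \psi(j/n) \le n\int_0^1 \psi(x)\,dx
= n\Big(2\ln 2 + \frac{\pi^2}{12}\Big) = n \ln \beta.
\end{equation*}
Jensen's inequality now gives $\mathbb{E}[w(B,\sigma)] \ge \beta^{-n}$ for every $B$.
Taking expectations in \eqref{eq:kraft}, we obtain
$|\mathcal{S}|\,\beta^{-n} \le 1$. This proves Lemma~\ref{lemma:number}. \qed

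\section{Conclusion}

We have shown that weakly stable matchings under matroid constraints can be
optimized, counted, and sampled in time single-exponential in the number of doctors.
We do not expect the bases of the exponentials to be optimal.
Our algorithm stores all signatures, and we leave open whether
the same running times can be reached in polynomial space.
We also leave open the case where doctors hold several positions under
matroid constraints of their own.

\appendix

\section{Student-Project Allocation}
\label{appendix:spa}

In the student-project allocation problem with ties~\cite{CM18},
each of $n$ students has a weak order on her acceptable projects.
Each project $p$ is offered by one lecturer, and each lecturer $\ell$ has a weak order
$\succsim_\ell$ on the students.
Projects and lecturers have positive capacities $c_p$ and $c_\ell$.
A matching assigns each student to at most one acceptable project and respects
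all capacities.
An acceptable pair $(s,p)$, where $\ell$ offers $p$, \emph{blocks} a matching if
$s$ is unassigned or strictly prefers $p$ to her project, and one of the following holds.
\begin{itemize}
\item[\bf (S1)]
Neither $p$ nor $\ell$ is full.
\item[\bf (S2)]
$p$ is not full, $\ell$ is full, and either $s$ is assigned to $\ell$ or
$\ell$ strictly prefers $s$ to some student assigned to $\ell$.
\item[\bf (S3)]
$p$ is full, and $\ell$ strictly prefers $s$ to some student assigned to $p$.
\end{itemize}
A matching is weakly stable if no pair blocks it.

\begin{theorem} \label{theorem:spa}
In the student-project allocation problem with ties, we can count the weakly stable
matchings of each size, and find a largest one, in $O^*(175^n)$ time.
\end{theorem}
\begin{proof}
Regard the students as doctors and the lecturers as hospitals.
An acceptable pair $(s,p)$ becomes an edge between $s$ and the lecturer of $p$,
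so parallel edges may occur.
A set of edges at $\ell$ is independent if it has at most $c_\ell$ edges in total and at
most $c_p$ edges of each project $p$. This is a laminar matroid.
Lecturer $\ell$ compares edges by comparing their students.
To define $\lhd$ on $E(\ell)$, order the students by a fixed linear extension of
$\succsim_\ell$, and order the edges of one student as in her list.
Then (C) holds.

Let $\mu$ be a matching, and let $e = (s,p) \notin \mu$ be an edge at $\ell$.
Say that $p$ (respectively, $\ell$) is \emph{closed to} $s$ if it is full and
all its students $s'$ satisfy $s' \succsim_\ell s$.
By the definition of the matroid, $\mu$ covers $e$ if and only if $p$ or $\ell$ is
closed to $s$.
On the other hand, (S1)--(S3) all fail if and only if
either $p$ is closed to $s$, or $\ell$ is closed to $s$ and $s$ is not assigned to $\ell$.
Hence $\mu$ is weakly stable exactly when the following hold.
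\begin{itemize}
\item[\bf (A)]
$\mu$ covers every edge of $W(\mu)$.
\item[\bf (B)]
If $(s,p) \in W(\mu)$ and $s$ is assigned to the lecturer of $p$, then
$p$ is closed to $s$.
\end{itemize}
By Lemma~\ref{lemma:signature}, it suffices to count, for each signature $B$, the
matchings that fit $B$ and satisfy (B).

We run Algorithm~\ref{alg:main} with a new definition of $\varphi_{B,\ell}(S)$.
It is $0$ if $|S| > c_\ell$.
Otherwise, it is the number of assignments of all students in $S$ to projects of $\ell$
that respect the project capacities, give each $s \in S$ an outcome in $\out_B(s)$,
cover $B(\ell)$, and satisfy (B) at $\ell$.
With this definition, the convolution counts the required matchings.
It remains to compute $\varphi_{B,\ell}(S)$ when $|S| \le c_\ell$.

Consider the instance whose doctors are the students in $S$ and whose hospitals are the
projects of $\ell$, with quotas $c_p$ and the inherited preferences.
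Its graph is simple.
For an assignment of all of $S$, condition (B) at $\ell$ is precisely weak stability in
this instance.
Whether $\ell$ is closed to a given student depends only on $S$.
For each $(s,p) \in B(\ell)$ such that $\ell$ is not closed to $s$,
covering this edge means that $p$ is closed to $s$.
This is a side condition at $p$.
The restriction to the sets $\out_B(s)$ only forbids edges, so it is a side condition too.
Thus, $\varphi_{B,\ell}(S)$ is the number $N_{|S|}$ for this instance, and
Theorem~\ref{theorem:main} and Lemma~\ref{lemma:time} compute it in
$O^*((2\beta)^{|S|})$ time.

Since $\sum_{S \subseteq D}(2\beta)^{|S|} = (1+2\beta)^n$, the total time is
$O^*((\beta(1+2\beta))^n)$, and $\beta(1+2\beta) < 175$.
A largest matching is found by fixing the outcomes of the students one at a time,
which amounts to shrinking the sets $\out_B(s)$.
\end{proof}

\section{Arbitrary Matroids with Parallel Edges}
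\label{appendix:lower}

Theorem~\ref{theorem:main} assumes a simple graph, and Theorem~\ref{theorem:spa} allows
parallel edges for special matroids.
We show that parallel edges and arbitrary matroids cannot be allowed together,
even when hospitals rank only the doctors.
The argument hides one dependent set, as is usual for oracle lower bounds~\cite{JK82}.

\begin{theorem}
Suppose that parallel edges are allowed, and let $n \ge 3$ and $q \ge 1$.
A deterministic algorithm that finds a largest weakly stable matching must make at least
$q^{n-2}$ independence queries on some instance with $n$ doctors and $(n-2)q+3$ edges.
In particular, no such algorithm runs in $f(n)\,|E|^{O(1)}$ time for any function $f$.
\end{theorem}
\begin{proof}
There are two hospitals $h,h'$ and doctors $d_1,\dots,d_{n-2},x,y$.
Each $d_i$ has $q$ edges to $h$ and is indifferent among them.
Doctor $x$ has an edge $e_x$ to $h$, which it prefers, and an edge $e_x'$ to $h'$.
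Doctor $y$ has a single edge $e_y$, which goes to $h$.
Hospital $h$ ranks all the $d_i$ first in one tie, then $x$, and then $y$.
Hospital $h'$ has quota one.

First let ${\bf M}_h$ be uniform of rank $n-1$.
A matching of size $n$ must assign $y$ and all the $d_i$ to $h$, and $x$ to $h'$.
Then $e_x$ blocks it, because $e_x$ can replace $e_y$.
So the algorithm returns a matching of size less than $n$.

Next, let $T$ contain one edge of each $d_i$, and change ${\bf M}_h$ by declaring the single
set $T + e_x$ dependent. The result is a sparse paving matroid.
The matching $\mu = T + e_y + e_x'$ has $W(\mu) = \{e_x\}$, and it covers $e_x$.
Hence it is a weakly stable matching of size $n$.
The two matroids differ only on $T + e_x$, so the algorithm must query this set when it is
run on the first instance. There are $q^{n-2}$ choices of $T$.
\end{proof}

\section{Example}
\label{section:example}

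Let $D = \{1,2,3,4\}$ and $H = \{a,b\}$, with edges $1a$, $2a$, $3a$, $4a$, and $1b$.
Doctor $1$ prefers $1a$ to $1b$.
Hospital $a$ can take at most one of the doctors $1,2,4$, with or without doctor $3$.
Its preference is $1a \sim 2a \succ 3a \succ 4a$.
Hospital $b$ has quota one.
We use the order $1a \lhd 2a \lhd 3a \lhd 4a \lhd 1b$.

For the signature $B = \{2a\}$, we have $\spn(B) = \{4a\}$ and
\begin{equation*}
\out_B(1) = \{1a\}, \quad \out_B(2) = \{\emptyset\}, \quad
\out_B(3) = \{3a\}, \quad \out_B(4) = \{4a,\emptyset\}.
\end{equation*}
The only matching that fits $B$ is $\{1a,3a\}$.

For the signature $B = \{1a\}$, we have $\spn(B) = \{2a,4a\}$ and
\begin{equation*}
\out_B(1) = \{1b\}, \quad \out_B(2) = \{2a,\emptyset\}, \quad
\out_B(3) = \{3a\}, \quad \out_B(4) = \{4a,\emptyset\}.
\end{equation*}
Hospital $a$ can cover $1a$ only by taking $2a$.
So the only matching that fits $B$ is $\{1b,2a,3a\}$.

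No matching fits any other signature.
Algorithm~\ref{alg:main} returns $N_2 = N_3 = 1$ and $N_0 = N_1 = N_4 = 0$.

\begin{thebibliography}{99}

\bibitem{AGRSZ18}
Deeksha Adil, Sushmita Gupta, Sanjukta Roy, Saket Saurabh, and Meirav Zehavi.
\newblock Parameterized algorithms for stable matching with ties and incomplete lists.
\newblock {\em Theoretical Computer Science}, 723:1--10, 2018.

\bibitem{BHKK07}
Andreas Bj\"orklund, Thore Husfeldt, Petteri Kaski, and Mikko Koivisto.
\newblock Fourier meets M\"obius: Fast subset convolution.
\newblock In {\em Proceedings of the 39th ACM Symposium on Theory of Computing},
pages 67--74, 2007.

\bibitem{CM18}
Frances Cooper and David Manlove.
\newblock A 3/2-approximation algorithm for the student-project allocation problem.
\newblock arXiv:1804.02731, 2018.

\bibitem{CKY23}
Gergely Cs\'aji, Tam\'as Kir\'aly, and Yu Yokoi.
\newblock Approximation algorithms for matroidal and cardinal generalizations of stable matching.
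\newblock In {\em Proceedings of the Symposium on Simplicity in Algorithms}, 2023.

\bibitem{F03}
Tam\'as Fleiner.
\newblock A fixed-point approach to stable matchings and some applications.
\newblock {\em Mathematics of Operations Research}, 28(1):103--126, 2003.

\bibitem{GS62}
David Gale and Lloyd~S. Shapley.
\newblock College admissions and the stability of marriage.
\newblock {\em The American Mathematical Monthly}, 69(1):9--15, 1962.

\bibitem{HIMY07}
Magn\'us~M. Halld\'orsson, Kazuo Iwama, Shuichi Miyazaki, and Hiroki Yanagisawa.
\newblock Improved approximation results for the stable marriage problem.
\newblock {\em ACM Transactions on Algorithms}, 3(3):Article 30, 2007.

\bibitem{H10}
Chien-Chung Huang.
\newblock Classified stable matching.
\newblock In {\em Proceedings of the 21st ACM-SIAM Symposium on Discrete Algorithms},
pages 1235--1253, 2010.

\bibitem{IPZ01}
Russell Impagliazzo, Ramamohan Paturi, and Francis Zane.
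\newblock Which problems have strongly exponential complexity?
\newblock {\em Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{I94}
Robert~W. Irving.
\newblock Stable marriage and indifference.
\newblock {\em Discrete Applied Mathematics}, 48(3):261--272, 1994.

\bibitem{IL86}
Robert~W. Irving and Paul Leather.
\newblock The complexity of counting stable marriages.
\newblock {\em SIAM Journal on Computing}, 15(3):655--667, 1986.

\bibitem{JK82}
Per~M. Jensen and Bernhard Korte.
\newblock Complexity of matroid property algorithms.
\newblock {\em SIAM Journal on Computing}, 11(1):184--190, 1982.

\bibitem{K98}
David~R. Karger.
\newblock Random sampling and greedy sparsification for matroid optimization problems.
\newblock {\em Mathematical Programming}, 82:41--81, 1998.

\bibitem{KOW18}
Anna~R. Karlin, Shayan Oveis~Gharan, and Robbie Weber.
\newblock A simply exponential upper bound on the maximum number of stable matchings.
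\newblock In {\em Proceedings of the 50th ACM Symposium on Theory of Computing},
pages 920--925, 2018.

\bibitem{KWY26}
Ken-ichi Kawarabayashi, Hikaru Wada, and Masataka Yoneda.
\newblock A sub-$3^n$ upper bound on the number of stable matchings.
\newblock arXiv:2611.06604, 2026.

\bibitem{Kir13}
Zolt\'an Kir\'aly.
\newblock Linear time local approximation algorithm for maximum stable marriage.
\newblock {\em Algorithms}, 6(3):471--484, 2013.

\bibitem{MIIMM02}
David~F. Manlove, Robert~W. Irving, Kazuo Iwama, Shuichi Miyazaki, and Yasufumi Morita.
\newblock Hard variants of stable marriage.
\newblock {\em Theoretical Computer Science}, 276(1--2):261--279, 2002.

\bibitem{MS10}
D\'aniel Marx and Ildik\'o Schlotter.
\newblock Parameterized complexity and local search approaches for the stable marriage
problem with ties.
\newblock {\em Algorithmica}, 58(1):170--187, 2010.

\bibitem{McD09}
Eric McDermid.
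\newblock A 3/2-approximation algorithm for general stable marriage.
\newblock In {\em Proceedings of the 36th International Colloquium on Automata,
Languages and Programming}, pages 689--700, 2009.

\bibitem{MT26}
Shuichi Miyazaki and Suguru Tamaki.
\newblock A single-exponential time algorithm for the maximum-cardinality weakly stable
matching problem with ties and incomplete lists.
\newblock arXiv:2610.39764, 2026.

\bibitem{O11}
James~G. Oxley.
\newblock {\em Matroid Theory}.
\newblock Oxford University Press, 2nd edition, 2011.

\bibitem{PP21}
Cory Palmer and D\"om\"ot\"or P\'alv\"olgyi.
\newblock At most $3.55^n$ stable matchings.
\newblock In {\em Proceedings of the 62nd IEEE Symposium on Foundations of Computer Science}, 2021.

\bibitem{R97}
Jaikumar Radhakrishnan.
\newblock An entropy proof of Bregman's theorem.
\newblock {\em Journal of Combinatorial Theory, Series A}, 77(1):161--164, 1997.

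\bibitem{S93}
Raimund Seidel.
\newblock Backwards analysis of randomized geometric algorithms.
\newblock In {\em New Trends in Discrete and Computational Geometry}, pages 37--67.
Springer, 1993.

\end{thebibliography}
\end{document}
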